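\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Residues and identifiable quartics]{Residues on curves and the identifiability of quartics in five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

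\begin{abstract}
We describe all the ways in which a Waring expression of a quartic in five variables can fail to be minimal or unique, with no generality assumption. Six elementary configurations always give infinitely many expressions. In all other cases, any alternative expression of at most the same length comes from the residue theorem on a curve of degree at most $11$. When the squares of the linear forms are independent, each curve imposes linear conditions on the reciprocals of the coefficients. As a consequence we obtain an effective identifiability test in rank $13$, the case left open by Angelini and Chiantini. The method also describes the alternative expressions of sextics of rank $19$ in four variables whose points lie on a smooth cubic surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complex form of degree $d$ in $n+1$ variables, that is, a symmetric tensor. Suppose that $T$ comes with an \emph{expression}
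\begin{equation}\label{expr}
T=\sum_{a\in A}\lambda_a\,a^d,\qquad \lambda_a\neq0,
\end{equation}
where $A$ is a set of $r$ pairwise non-proportional linear forms, viewed as points of $\Pj^n$. We study two questions about this specific expression.

({\bf Q1}) Does $T$ have a shorter expression, or is $r$ its \emph{rank}?

({\bf Q2}) If $r$ is the rank, are there other expressions of length $r$, or is $T$ \emph{identifiable}?

For small $r$ both are answered by Kruskal's criterion \cite{Kr} and its reshaped version \cite{COV}. Larger values have been reached through the Hilbert function and the Cayley--Bacharach property of the union of two decompositions \cite{ACV,Ba,AC20,AC22}. One can also search for decompositions by solving the polynomial systems that come from moment matrices \cite{BCMT}, but this does not describe the forms for which uniqueness fails.

The closest earlier work is the study of quartics in five variables by Angelini and Chiantini \cite{AC23}. Here uniqueness is possible only for $r\le13$. They assume that $A$ is in linearly general position and imposes independent conditions on quadrics, and show that the rank is then $r$. For $r\le11$ they prove identifiability when the quadrics through $A$ have finite base locus. For $r=12$, under further conditions, they show that a second decomposition is linked to $A$ by a complete intersection of type $2,2,2,3$, and they derive an algorithm. For $r=13$ and $A$ general they describe second decompositions by a double linkage, and leave the construction of a test as an open problem. Chiantini \cite{Ch} treats sextics in four variables up to rank $18$ in a similar way, and leaves rank $19$ open.

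We give a description for quartics in five variables which needs no assumption on $A$. Call $A$ \emph{crowded} if it has $3$ points on a line, $5$ in a plane, $9$ in a hyperplane, $7$ on a twisted cubic, $9$ on a rational normal quartic, or at least $14$ points in all. Crowded sets always give infinitely many expressions. Our main result, Theorem \ref{main}, covers all the other sets. It says that the difference between \eqref{expr} and any other expression of length $s\le r$ is the sum of the residues of a twisted differential on a curve of degree at most $11$, and that this differential has at most
$$2\bigl(r-h_A(2)\bigr)-(r-s)$$
zeros, where $h_A$ is the Hilbert function of $A$. The degree bound cannot be lowered (Remark \ref{sharp}).

The bound on the zeros turns the description into a criterion. If $h_A(2)=r$ there are no zeros, so the inverse of the differential is a regular twisted vector field. This field vanishes at the points $a\in A$ on the curve, and its derivative there is $1/\lambda_a$. Hence each curve imposes \emph{linear conditions on the reciprocals of the coefficients} (Theorem \ref{recip}).

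For $r=13$, under three conditions which can be checked on a specific $A$, we list the curves that matter and write the criterion in matrix form (Theorem \ref{test13}). Its principal part asks whether the vector $(1/\lambda_a)$ lies in the column space of a $13\times4$ matrix which depends on a point of $\Pj^7$. The test is effective in the sense of \cite{COV}: it certifies uniqueness on a dense open set of expressions. It requires elimination in addition to linear algebra, and we have not implemented it.

The tools are classical. The link between residues, the Cayley--Bacharach property and rank $2$ bundles goes back to Griffiths and Harris \cite{GH}. Serre's construction on the quartic surface through $A$ was introduced into this problem in \cite{AC23}, and the use of a rank $1$ subsheaf to produce a curve follows Reider \cite{Re}. Zero schemes of twisted vector fields are the twisted anticanonical divisors of Gorenstein liaison \cite{KMMNP,HSS}. The new step is to construct such a curve for every pair of expressions, including those which lie only on singular or reducible quartic surfaces.

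Section \ref{sec:prel} fixes the notation and develops the residue description in any even degree. Section \ref{sec:quartics} treats quartics in five variables, and Section \ref{sec:sextics} treats sextics in four variables.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Points of $\Pj^n$ are linear forms up to scalars, and $R$ is the homogeneous coordinate ring of $\Pj^n$. We fix a representative of each point and denote it by the same letter, so that sections of $\Oc(j)$ have values at points. For a finite set $Z$, the Hilbert function $h_Z(j)$ is the rank of the evaluation map $R_j\to\C^Z$. The ideal sheaf of $Z$ in a scheme $X$ is $\Ic_{Z,X}$.

The \emph{length} of \eqref{expr} is $r=|A|$. We call \eqref{expr} \emph{unique} if $T$ has no other expression of length at most $r$. This means that $T$ is identifiable of rank $r$.

A \emph{curve} is a locally Cohen--Macaulay closed subscheme of pure dimension $1$, possibly reducible or non-reduced. We use Serre duality \cite[III.7]{Ha} and the basic properties of canonical modules \cite[Chapter 3]{BH}. Throughout this section $d=2k$ is even.

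\subsection{Relations among powers}

\begin{defn}
A \emph{relation} $\rho$ of degree $2k$ with \emph{support} $Z\neq\emptyset$ is an identity $\sum_{z\in Z}\rho_zz^{2k}=0$ with all $\rho_z\neq0$. We regard $\rho$ as a linear functional on $\C^Z$ which vanishes on the image of $R_{2k}$. It \emph{holds on} a closed subscheme $X\supset Z$ if it vanishes on the image of $H^0(\Oc_X(2k))$.
\end{defn}

The images of $R_j$ and $R_{2k-j}$ in $\C^Z$ are orthogonal for the non-degenerate form $\sum\rho_zf(z)g(z)$. Hence
\begin{equation}\label{orth}
h_Z(j)+h_Z(2k-j)\le|Z|.
\end{equation}

Suppose that $T$ has a second expression, on a set $B$ of $s\le r$ points. Subtracting it from \eqref{expr} gives a relation, which we call the \emph{difference} of the two expressions. Its support $Z$ satisfies $Z\setminus A=B\setminus A$, and $A'=Z\cap A$ contains $A\setminus B$. Therefore
\begin{equation}\label{size}
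|Z|=|A'|+|A\setminus B|-(r-s)\le 2|A'|-(r-s).
\end{equation}

A relation $\rho$ holds on $X$ exactly when it is the composite of the coboundary $\C^Z\to H^1(\Ic_{Z,X}(2k))$ with some functional $\tilde\rho$.

\begin{lem}\label{shrink}
In this situation, let $Z\subset X'\subset X$. If $\tilde\rho$ vanishes on the image of $H^1(\Ic_{X',X}(2k))$, then $\rho$ holds on $X'$.
\end{lem}
\begin{proof}
For $f\in H^0(\Oc_{X'}(2k))$, the coboundary of $f$ in $H^1(\Ic_{X',X}(2k))$ maps to the coboundary of $f|_Z$.
\end{proof}

\subsection{Residues on curves}
Let $Z$ be a finite set on a curve $C$. A \emph{differential with poles on $Z$} is a homomorphism
$$\eta:\Ic_{Z,C}(2k)\to\omega_C .$$
Its \emph{residue} $\res_z\eta$ at $z\in Z$ is its image in $\Ext^1(\Oc_z(2k),\omega_C)=\C$. The residue is also defined for germs at $z$. It takes every value on germs, and it vanishes exactly on those which extend to $\Oc_C(2k)$. At a smooth point it is the usual residue.

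By Serre duality, differentials are the same as functionals on $H^1(\Ic_{Z,C}(2k))$, and the residue map is the transpose of the coboundary. In particular we have the residue theorem
\begin{equation}\label{resthm}
\sum_{z\in Z}(\res_z\eta)\,z^{2k}=0 .
\end{equation}
If $\eta$ is injective, its cokernel has finite length $\delta$, which we call the \emph{number of zeros} of $\eta$. Since $\chi(\omega_C)=-\chi(\Oc_C)$ and $\chi(\Oc_C)+\chi(\Oc_C(2k))=2\chi(\Oc_C(k))$, we get
\begin{equation}\label{zeros}
\delta=|Z|-2\chi(\Oc_C(k)).
\end{equation}

\begin{defn}
A closed subscheme $\Gamma\supset Z$ of dimension at most $1$ \emph{carries} $\rho$ if $\rho$ holds on $\Gamma$ and $H^1(\Oc_\Gamma(k))=0$.
\end{defn}

\begin{prop}\label{residue}
If $\Gamma$ carries $\rho$, then there are a curve $C$ with $Z\subset C\subset\Gamma$ and $H^1(\Oc_C(k))=0$, and an injective differential $\eta$ on $C$ with poles on $Z$ and residues $\rho_z$.

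If $\rho$ is the difference between \eqref{expr} and an expression of length $s\le r$, then the number of zeros of $\eta$ satisfies
\begin{equation}\label{bound}
0\le\delta\le2\bigl(|A\cap C|-h^0(\Oc_C(k))\bigr)-(r-s)\le2\bigl(r-h_A(k)\bigr)-(r-s).
\end{equation}
\end{prop}
\begin{proof}
Let $C$ be minimal among the closed subschemes of $\Gamma$ which contain $Z$ and on which $\rho$ holds. Choose a corresponding functional $\tilde\rho$. By Lemma \ref{shrink}, there is no non-zero subsheaf $\Nc\subset\Ic_{Z,C}(2k)$ such that $\tilde\rho$ vanishes on the image of $H^1(\Nc)$.

In particular $\Ic_{Z,C}$ has no non-zero subsheaf of finite length. A subsheaf of length $1$ of $\Oc_C$ would then inject into $\Oc_Z$. It would give a section of $\Oc_C(2k)$ which is non-zero at exactly one point of $Z$, and $\rho$ does not vanish on such a section. So $C$ is a curve.

Let $\eta$ be the differential corresponding to $\tilde\rho$. Its residues are the $\rho_z$. Since $\tilde\rho$ factors through $H^1(\eta)$, it vanishes on the image of $H^1(\ker\eta)$, so $\ker\eta=0$. Moreover $H^1(\Oc_C(k))$ is a quotient of $H^1(\Oc_\Gamma(k))=0$.

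The second inequality in \eqref{bound} follows from \eqref{size}, \eqref{zeros} and $A'\subset A\cap C$. The third follows from
$h^0(\Oc_C(k))\ge h_{A\cap C}(k)\ge|A\cap C|-(r-h_A(k))$.
\end{proof}

\subsection{Vector fields and reciprocal coefficients}\label{sec:fields}
A \emph{vector field} on a curve $C$ is a homomorphism $\sigma:\omega_C\to\Oc_C(2k)$. It \emph{vanishes} at $z$ if its image lies in $\Ic_{z,C}(2k)$. It is \emph{simple} if it is an isomorphism onto $\Ic_{Z,C}(2k)$ for a reduced finite set $Z$, its \emph{zero set}.

Suppose that $\sigma$ vanishes at $z$. Choose a germ $\eta_0$ of differential at $z$ with residue $1$. Then $\eta_0\circ\sigma$ is an endomorphism of $\omega_{C,z}$, hence an element of $\Oc_{C,z}$. We call its value at $z$ the \emph{derivative} $\partial_z\sigma$. A germ with residue $0$ has image in $\mathfrak m_z\omega_{C,z}$, so the choice of $\eta_0$ does not matter. The derivative is linear in $\sigma$, and for a simple field
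\begin{equation}\label{inverse}
\partial_z\sigma\cdot\res_z(\sigma^{-1})=1\qquad(z\in Z).
\end{equation}

\begin{rem}\label{jac}
Let $C$ be defined near $z$ by $g_1,\dots,g_{m-1}$ in a smooth $m$-fold. Adjunction identifies $\sigma$ with the restriction of a function $f$. Up to a fixed sign, $\partial_z\sigma$ is then the Jacobian determinant of $g_1,\dots,g_{m-1},f$ at $z$. At a smooth point of $C$ this is the usual formula for a residue. At a singular point both numbers vanish, since otherwise $\omega_{C,z}\cong\Oc_{C,z}$ would be a direct summand of $\mathfrak m_z$, and $\mathfrak m_z$ would be principal.
\end{rem}

\begin{defn}
Assume $h_A(k)=r$. A curve $C$ is \emph{critical} for $A$ if $H^1(\Oc_C(k))=0$ and $|A\cap C|=h^0(\Oc_C(k))$.
\end{defn}

For such a curve the evaluation $H^0(\Oc_C(k))\to\C^{A\cap C}$ is bijective. Thus every hypersurface of degree $k$ through $A\cap C$ contains $C$.

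\begin{prop}\label{fields}
Assume $h_A(k)=r$. Let $C$ be a critical curve, and let $\sigma$ be a simple vector field on $C$, with zero set $Z\supset A\cap C$, such that
\begin{equation}\label{linear}
\partial_a\sigma=1/\lambda_a\qquad\text{for all }a\in A\cap C .
\end{equation}
Then
\begin{equation}\label{new}
T=\sum_{a\in A\setminus C}\lambda_a\,a^{2k}-\sum_{b\in Z\setminus A}\frac{b^{2k}}{\partial_b\sigma}
\end{equation}
is a second expression of length $r$.

Conversely, suppose that the difference between \eqref{expr} and a second expression of length at most $r$ is carried by $\Gamma$. Then the second expression has the form \eqref{new}, with $C\subset\Gamma$.
\end{prop}
\begin{proof}
Apply \eqref{resthm} and \eqref{inverse} to $\sigma^{-1}$ to get \eqref{new}. By \eqref{zeros} we have $|Z|=2|A\cap C|>0$. So \eqref{new} has length $r$ and differs from \eqref{expr}.

For the converse, take $C$ and $\eta$ from Proposition \ref{residue}. The last term of \eqref{bound} is at most $0$, so all the inequalities used there are equalities. Hence $s=r$, $\delta=0$, the curve $C$ is critical, and $A\cap C=A'=A\setminus B$. In particular $\res_a\eta=\lambda_a$ on $A\cap C$. Take $\sigma=\eta^{-1}$.
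\end{proof}

\section{Forms of degree $4$ in five variables}\label{sec:quartics}

In this section $n=4$ and $k=2$. We first set aside the configurations for which uniqueness fails by a count of parameters.

\begin{defn}
A finite set in $\Pj^4$ is \emph{crowded} if it contains $m$ points of a variety $Y$, for one of the pairs in the following table.
\begin{center}
\begin{tabular}{c|cccccc}
$Y$ & line & plane & hyperplane & $\Pj^4$ & twisted cubic & rational normal quartic\\ \hline
$m$ & $3$ & $5$ & $9$ & $14$ & $7$ & $9$
\end{tabular}
\end{center}
\end{defn}

The next fact is classical.

\begin{lem}\label{crowded}
If $A$ is crowded, then $T$ has infinitely many expressions of length $r$.
\end{lem}
\begin{proof}
Consider the map $(y_1,\dots,y_m)\mapsto\sum y_i^4$ on the $m$-th power of the affine cone over $Y$. In the order of the table, the source has dimension $6,15,36,70,14,18$, and the image has dimension at most $5,14,35,69,13,17$. In the second and fourth cases we use the vanishing of the catalecticant determinant. In the others we use the dimension of the span of the powers $y^4$. Thus every fibre has positive dimension at each of its points.
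\end{proof}

For the remaining sets we must find a scheme which carries the difference of two expressions.

\subsection{Relations on an intersection of two quadrics}

\begin{prop}\label{surface}
Let $S\subset\Pj^4$ be a reduced complete intersection of two quadrics. Let $\rho$ be a relation of degree $4$ with support $Z\subset S$, and assume $|Z|=2h_Z(2)$. Then $\rho$ is carried by a subscheme of $S$ of degree at most $11$.
\end{prop}
\begin{proof}
We have $\omega_S=\Oc_S(-1)$, $H^1(\Oc_S(j))=0$ and $\chi(\Oc_S(j))=2j^2+2j+1$. For a coherent sheaf $\Fc$ on $S$ put
$$\Fc^*=\mathcal Hom(\Fc,\omega_S),\qquad \epsilon(\Fc)=\chi(\Fc(1))-\chi(\Fc).$$
We say that $\Fc$ is CM if $\mathcal Ext^i(\Fc,\omega_S)=0$ for $i>0$. Equivalently, $\Fc$ has depth $2$ at the closed points of its support. Then $\Fc^*$ is CM and $\Fc^{**}=\Fc$. A sheaf is \emph{pure} if it has no non-zero subsheaf of dimension at most $1$, and a subsheaf is \emph{saturated} if the quotient by it is pure.

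\smallskip
\emph{Step 1: Serre's construction.}
The relation is a functional on $H^1(\Ic_{Z,S}(4))$. By duality it defines an extension
$$0\to\Oc_S(-3)\to\Ec\xrightarrow{\ \pi\ }\Ic_{Z,S}(2)\to0$$
whose coboundary $H^1(\Ic_{Z,S}(4))\to H^2(\omega_S)=\C$ is $\rho$. The local class of the extension in $\mathcal Ext^1(\Ic_{Z,S},\omega_S)\cong\Oc_Z$ is $(\rho_z)$, which generates $\Oc_Z$. Hence $\Ec$ is CM.

The formula $\alpha\wedge\beta=\pi(\alpha)\beta-\pi(\beta)\alpha$ defines an alternating pairing $\Ec\times\Ec\to\omega_S$. Outside $Z$ the sheaf $\Ec$ is locally free of rank $2$ and the pairing is perfect. Since $\Ec$ and $\Ec^*$ are CM, the pairing gives $\Ec\cong\Ec^*$ on all of $S$. The hypothesis on $Z$ gives
\begin{equation}\label{balance}
\chi(\Ec)=26-|Z|=2\bigl(13-h_Z(2)\bigr)=2h^0(\Ec).
\end{equation}

Call a subsheaf $\Nc\subset\Ec$ \emph{good} if it has rank at most $1$ on each component of $S$, and
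$$H^2(\Nc)=0,\qquad\epsilon(\Nc)\ge1 .$$
A sheaf of dimension at most $1$ has $H^2=0$ and $\epsilon\ge0$. So the saturation of a good subsheaf is good. We also need that, for a non-empty union of components $S'\neq S$,
\begin{equation}\label{proper}
H^2(\Oc_{S'}(-1))=0,\qquad\epsilon(\Oc_{S'}(-1))\ge1 .
\end{equation}
The first group is dual to $\Hom(\Oc_{S'},\Oc_S)$, which is zero because $H^0(\Oc_S)=\C$. A general hyperplane section $S\cap\Pi$ has trivial dualizing sheaf, so the same argument gives $H^1(\Oc_{S'\cap\Pi})=0$. Hence $\epsilon(\Oc_{S'}(-1))=\chi(\Oc_{S'\cap\Pi})\ge1$.

\smallskip
\emph{Step 2: good subsheaves exist.}
Assume that there are none, and let $\alpha$ be a non-zero section of $\Ec(1)$. Since $\Ec$ is pure and $S$ is reduced, $\alpha$ generates a subsheaf $\Oc_{S'}(-1)\subset\Ec$, with $S'$ a union of components. By \eqref{proper}, $S'=S$.

Let $\Nc$ be the saturation of this copy of $\Oc_S(-1)$, and suppose that it is strictly larger. The quotient $\Ec/\Oc_S(-1)$ has positive depth at closed points, so $\Nc/\Oc_S(-1)$ has dimension $1$. As $\epsilon(\Oc_S(-1))=0$, we get $\epsilon(\Nc)\ge1$. A non-zero map $\Nc\to\omega_S$ would restrict to a non-zero scalar on $\Oc_S(-1)$. It would split off $\Nc/\Oc_S(-1)$, against the purity of $\Nc$. So $H^2(\Nc)=0$ and $\Nc$ is good, a contradiction.

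Thus every non-zero section of $\Ec(1)$ generates a saturated copy of $\Oc_S(-1)$. This has two consequences.
\begin{itemize}
\item[(i)] Two sections with $\alpha\wedge\beta=0$ are linearly dependent. Indeed, if $\alpha\ne0$, then $\beta$ lies in the saturation of the subsheaf generated by $\alpha$.
\item[(ii)] No non-zero section vanishes at the generic point of a line of $S$. Otherwise $\Ec/\Oc_S(-1)$ would have projective dimension $1$ there, hence depth $0$ by the Auslander--Buchsbaum formula, and it would not be pure.
\end{itemize}

Now $\chi(\Ec(1))=30-|Z|\ge4$ and $h^2(\Ec(1))=h^0(\Ec(-1))$. A non-zero section of $\Ec(-1)$, multiplied by quadrics, gives at least $6$ independent sections of $\Ec(1)$. So in any case there is a subspace $U\subset H^0(\Ec(1))$ of dimension $4$.

The surface $S$ is a limit of smooth quartic del Pezzo surfaces, so it contains a line $\ell$. Let $\Gc$ be $\Ec(1)|_\ell$ modulo torsion. It is a bundle of rank $2$, and the pairing gives a non-zero map $\bigwedge^2\Gc\to\Oc_\ell(1)$. Hence $\deg\Gc\le1$. By (ii), $U$ injects into $H^0(\Gc)$. If both summands of $\Gc$ had non-negative degree we would have $h^0(\Gc)\le3$. So all the sections of $\Gc$ lie in one summand.

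It follows that the pairing maps $\bigwedge^2U$ to the $3$-dimensional space $H^0(\Ic_{\ell,S}(1))$. The Grassmannian of $2$-dimensional subspaces of $U$ has dimension $4$, so the kernel contains a non-zero decomposable element. This contradicts (i).

\smallskip
\emph{Step 3: a maximal good subsheaf $\Nc$ has rank $1$ on every component.}
Such an $\Nc$ is saturated, hence CM. Let $S'\neq S$ be the union of the components on which it has rank $0$, and suppose $S'\neq\emptyset$. The pairing vanishes on $\Nc$, so we have a complex
$$\Mc:\quad\Nc\to\Ec\to\Nc^*$$
in degrees $-1,0,1$. Its terms are CM and it is isomorphic to its dual. By Serre duality, the hypercohomology groups $\mathbb H^i(\Mc(j))$ and $\mathbb H^{2-i}(\Mc(-j))$ are dual.

The middle cohomology sheaf $\Ec'$ of $\Mc$ is contained in $\Ec/\Nc$. So it is pure, and it has rank $0$ on the components outside $S'$. Since $\Nc\to\Ec$ is injective, $\mathbb H^0(\Mc(j))=H^0(\Ec'(j))$ and $\mathbb H^i(\Mc(j))=0$ for $i<0$. By duality these groups also vanish for $i>2$. Therefore
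$$h^0(\Ec'(1))+h^0(\Ec'(-1))\ge\chi(\Mc(1)).$$
The polynomial $\chi(\Mc(j))$ is even, with leading term $(\deg S')j^2$. By \eqref{balance} and $H^2(\Nc)=0$, its constant term is
$$\chi(\Ec)-2\chi(\Nc)\ge2h^0(\Ec)-2h^0(\Nc)\ge0 .$$
So $\chi(\Mc(1))>0$, and $\Ec'(1)$ has a non-zero section. This section generates a subsheaf $\Oc_{S''}(-1)\subset\Ec/\Nc$, where $S''$ is a non-empty union of components of $S'$. By \eqref{proper} its preimage in $\Ec$ is good. This contradicts the maximality of $\Nc$.

\smallskip
\emph{Step 4: the curve.}
We claim that $\pi$ is injective on $\Nc$. Otherwise $\pi(\Nc)$ vanishes at the generic point of some component $S_1$. Restriction to $S_1$ then gives, outside $Z$, a non-zero map $\Nc\to\Oc_{S_1}(-3)$. A finite projection to $\Pj^2$ shows that $H^2(\Oc_{S_1}(-3))\neq0$, so $\Oc_{S_1}(-3)$ embeds in $\omega_S$. The composite $\Nc\to\omega_S$ extends across $Z$, because $\omega_S$ has depth $2$. This contradicts $H^2(\Nc)=0$.

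Thus $\Nc\cong\pi(\Nc)=\Ic_{\Gamma,S}(2)$ for a scheme $\Gamma\supset Z$ of dimension at most $1$. We have
$$\deg\Gamma=\epsilon(\Oc_S(2))-\epsilon(\Nc)\le11,\qquad H^1(\Oc_\Gamma(2))\subset H^2(\Nc)=0 .$$
Finally, the map $H^1(\Nc(2))\to H^1(\Ic_{Z,S}(4))$ factors through $H^1(\Ec(2))$, so $\rho$ vanishes on its image. By Lemma \ref{shrink}, $\rho$ holds on $\Gamma$.
\end{proof}

\subsection{Dependent conditions on quadrics}
The next result covers the relations to which Proposition \ref{surface} may not apply.

\begin{prop}\label{excess}
Let $\rho$ be a relation of degree $4$ with support $Z\subset\Pj^4$, where $|Z|\le26$. Assume that $Z$ has a subset $A'$ which is not crowded and satisfies $|A'|>h_Z(2)$. Then $\rho$ is carried by a curve of degree at most $9$.
\end{prop}
\begin{proof}
Put $h=h_Z(2)$, so that $h\le12$. Let $\mathcal Q$ be the space of quadrics through $Z$, of dimension $15-h\ge3$, and let $X$ be its base locus.

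If $\dim X\le1$, three general elements of $\mathcal Q$ cut a curve $\Gamma$ of degree $8$. It is arithmetically Cohen--Macaulay and $\omega_\Gamma=\Oc_\Gamma(1)$, so it carries $\rho$. From now on assume $\dim X\ge2$.

Suppose that $\mathcal Q$ restricts to a space of dimension at most $1$ on some hyperplane $\Pi$. Then at least $14-h$ independent linear forms vanish on $Z\setminus\Pi$. So $Z\setminus\Pi$ spans a vector space of dimension $c\le h-9\le3$. Since $A'$ is not crowded, $|A'|\le8+(c+1)\le h$, a contradiction.

Hence $X$ contains no hypersurface, and the only integral surfaces in $X$ which lie in a hyperplane are planes. A non-degenerate integral surface $Y\subset X$ lies on three independent quadrics, so it has degree $3$. Then $Y$ is a surface of minimal degree. It is arithmetically Cohen--Macaulay and cut out by three quadrics, with $h^0(\Oc_Y(3))=22$ and $H^2(\Oc_Y(-1))=0$. Thus $X=Y$, and $Z$ spans $\Pj^4$ because it lies on no reducible quadric. By \eqref{orth}, $h_Z(3)\le21$. So $Z$ lies on a cubic section of $Y$, and this curve of degree $9$ carries $\rho$.

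It remains to exclude that $X$ contains a plane $P$ and that all the integral surfaces in $X$ are planes. Put $u=h-6\le6$. We show that
\begin{equation}\label{offplane}
|A'\setminus P|\le u+2 .
\end{equation}
Since $|A'\cap P|\le4$, this contradicts $|A'|>h$.

The blow-up of $\Pj^4$ along $P$ is the bundle $\Pj(\Vc)$ of rank $1$ quotients of $\Vc=\Oc(1)^{3}\oplus\Oc(2)$ on $\Pj^1$. Sections of $\Vc(-1)$ are linear forms, and sections of $\Vc$ are quadrics through $P$. The summand $\Oc(2)$ defines the exceptional divisor. Write the cokernel of $\mathcal Q\otimes\Oc\to\Vc$ as
$$\Tc\oplus\Oc(d_1)\oplus\dots\oplus\Oc(d_m),\qquad d_i\ge1,$$
with $\Tc$ torsion of length $\tau$. The image of $\mathcal Q\otimes\Oc$ is globally generated, so it has no $H^1$. Counting sections gives
$$\tau+\sum_i(d_i+1)\le9-\dim\mathcal Q=u .$$

The set $X\setminus P$ is covered by the following subvarieties of $X$. One is the image $Y$ of $\Pj(\bigoplus\Oc(d_i))$, which lies in $P$ if all the $d_i$ equal $1$. The others are linear spaces $\Lambda_t$, one for each point $t$ of the support of $\Tc$. If $\tau_t$ is the dimension of the fibre of $\Tc$ at $t$, then $\dim\Lambda_t=m+\tau_t-1\le2$ and $\sum\tau_t\le\tau$. Recall that a point, a line and a plane contain at most $1$, $2$ and $4$ points of $A'$.

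If $m=0$, then $|A'\setminus P|\le4\tau/3\le4u/3\le u+2$.

If $m=1$, each $\Lambda_t$ contains at most $2\tau_t$ points of $A'$. Moreover $Y$ is a point of $P$ or an integral curve of degree at most $d_1-1\le4$. An integral curve of degree $e\le4$ contains at most $2e$ points of a set which is not crowded. So $|A'\setminus P|\le2(\tau+d_1-1)\le2(u-2)\le u+2$.

If $m=2$, the $\Lambda_t$ are planes, and $Y$ is a line or a plane since it is covered by lines. So $X\setminus P$ lies in at most $\tau+d_1+d_2-2\le u-4$ planes, and $|A'\setminus P|\le4(u-4)\le u+2$.

If $m=3$, then $\tau=0$ and all the $d_i$ equal $1$, so $X=P$. This proves \eqref{offplane}.
\end{proof}

\subsection{Alternative expressions}
The two propositions together give the main result.

\begin{thm}\label{main}
Let \eqref{expr} be any expression, of length $r$, of a quartic $T$ in five variables.
\begin{itemize}
\item[(1)] If $A$ is crowded, then $T$ has infinitely many expressions of length $r$.
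\item[(2)] If $A$ is not crowded, then every other expression of $T$ of length $s\le r$ is obtained by collecting terms in
$$T=\sum_{a\in A}\lambda_a\,a^4-\sum_{z\in Z}(\res_z\eta)\,z^4 .$$
Here $Z$ is a finite set on a curve $C$ of degree at most $11$ with $H^1(\Oc_C(2))=0$, and $\eta$ is an injective differential on $C$ with poles on $Z$. Its number of zeros is at most
$$2\bigl(|A\cap C|-h^0(\Oc_C(2))\bigr)-(r-s)\le2\bigl(r-h_A(2)\bigr)-(r-s).$$
\end{itemize}
\end{thm}
\begin{proof}
Part (1) is Lemma \ref{crowded}. For (2), let $\rho$ be the difference of the two expressions, with support $Z$, and put $A'=Z\cap A$. By Proposition \ref{residue}, it is enough to find a scheme of degree at most $11$ which carries $\rho$. By \eqref{orth} and \eqref{size},
$$2h_Z(2)\le|Z|\le2|A'|\le26 .$$
If $|A'|>h_Z(2)$, apply Proposition \ref{excess}.

Otherwise $|Z|=2h_Z(2)=2|A'|$. Let $E$ be a set of $13-|A'|$ general points. The quadrics through $Z\cup E$ form a pencil. Its base scheme $S$ contains the $13$ points of $A'\cup E$, of which at most $4$ lie in a plane and at most $8$ lie in a hyperplane.

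If the pencil had a fixed component, $S$ would be supported on the union of a hyperplane and a plane. If $S$ were a non-reduced complete intersection, its support would lie in the union of three planes, or of a plane and a quadric surface. Each of these sets contains at most $12$ points of $A'\cup E$. So $S$ is a reduced complete intersection, and Proposition \ref{surface} applies.
\end{proof}

The number of zeros is non-negative. This gives answers to (Q1) and (Q2) which do not depend on the coefficients.

\begin{cor}
Assume that $A$ is not crowded. If every curve $C$ of degree at most $11$ with $H^1(\Oc_C(2))=0$ satisfies $|A\cap C|\le h^0(\Oc_C(2))$, then $T$ has rank $r$. If the inequality is always strict, then $T$ is also identifiable.
\end{cor}

When the squares of the linear forms are independent, Theorem \ref{main} and Proposition \ref{fields} give a necessary and sufficient condition.

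\begin{thm}\label{recip}
Assume $h_A(2)=r$. The expression \eqref{expr} fails to be unique if and only if one of the following holds:
\begin{itemize}
\item[(1)] $A$ is crowded;
\item[(2)] on some critical curve $C$ of degree at most $11$ there is a simple vector field which vanishes on $A\cap C$ and satisfies the linear equations \eqref{linear}.
\end{itemize}
If $A$ is not crowded, formula \eqref{new} gives all the other expressions of $T$ of length at most $r$.
\end{thm}

\begin{rem}\label{notcrowded}
Suppose $h_A(2)=r\le13$. If $A$ is crowded, then it has a subset of at most $9$ points such that all the quadrics through the subset contain a fixed curve of degree at most $4$. For points on a line, a twisted cubic or a rational normal quartic, this follows from B\'ezout's theorem. Five points in a plane lie on a unique conic, and nine points in a hyperplane lie on a unique quadric surface.
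\end{rem}

\subsection{Case $r\le12$}\label{sec:12}
Assume $h_A(2)=r\le12$, and let $X$ be the base scheme of the quadrics through $A$. All critical curves lie in $X$.

If $X$ is finite there are no critical curves, and $A$ is not crowded by Remark \ref{notcrowded}. This recovers the criterion of \cite{AC23} for $r\le11$. If $X$ has dimension $1$ and is generically reduced, there are finitely many critical curves. Condition (2) of Theorem \ref{recip} then involves finitely many linear systems, whatever the singularities and the components of $X$.

Suppose in particular that $r=12$ and that $X$ is an integral curve, necessarily of degree $8$. Then $A$ is not crowded and $X$ is the only critical curve. Since $\omega_X=\Oc_X(1)$, the vector fields vanishing on $A$ are the cubics through $A$ modulo the ideal of $X$. Let $F_1,\dots,F_8$ be a basis of this space, and let $Q_1,Q_2,Q_3$ define $X$. Let $M(A)$ be the $12\times8$ matrix of the Jacobians of $Q_1,Q_2,Q_3,F_j$ at the points of $A$. By Remark \ref{jac}, the other expressions of $T$ come exactly from the solutions of
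$$M(A)\,w=(1/\lambda_a)_{a\in A}$$
for which $\sum w_jF_j$ cuts $24$ distinct points on $X$.

\subsection{Case $r=13$}
Assume $h_A(2)=r=13$. Theorem \ref{recip} needs nothing more. To obtain a short list of critical curves we impose the following conditions.
\begin{itemize}
\item[(a)] The base scheme $S$ of the quadrics through $A$ is a smooth surface.
\item[(b)] For each $a\in A$, the base scheme $C_a$ of the quadrics through $A\setminus\{a\}$ is an integral curve.
\item[(c)] No curve of degree at most $8$ in $S$ contains $A$.
\end{itemize}

Then $S$ is a del Pezzo surface with hyperplane class $H=-K_S$ and $H^2=4$; see \cite[Chapter 8]{Do}. It contains $16$ lines, and each of them meets $5$ others. We say that a class $D$ has \emph{type} $e\in\{1,2,3\}$ if $D\cdot H=e$ and $D^2=e-2$. Then $H-D$ has type $4-e$. The classes of type $1$ are the lines. Those of types $2$ and $3$ are the classes of conics and of twisted cubics, and they have no base points.

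\begin{rem}\label{general}
Conditions (a), (b), (c) hold for general $A$. To see this, take $13$ general points on a smooth $S$. Each $C_a$ is then a general member of $|2H|$. The moving part $N$ of a linear system of degree at most $8$ is nef, and $N^2\le16$ by the Hodge index theorem. So $h^0(N)=1+(N^2+N\cdot H)/2\le13$. There are finitely many such systems, and none has a member through $13$ general points. For a specific $A$, condition (c) amounts to one rank computation for each system.
\end{rem}

\begin{lem}\label{counts}
Assume (a) and (b), and let $D$ have type $e$. Then
$$h^0(\Ic_{A,S}(2H+D))=3e-1,\qquad h^1(\Ic_{A,S}(2H+D))=0,$$
$$h^0(2D-H)=0,\qquad h^1(2D-H)=3-e .$$
\end{lem}
\begin{proof}
The class $3H+D$ is ample. By Kodaira vanishing and Riemann--Roch, $2H+D$ has no higher cohomology and $h^0(2H+D)=12+3e$. If $e\ge2$, some section of $D$ vanishes nowhere on $A$. Multiplying it by quadrics shows that $A$ imposes independent conditions on $|2H+D|$. If $D$ is a line, it contains at most $2$ points of $A$, by (b) and Remark \ref{notcrowded}. The same conclusion then follows from
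$$0\to\Ic_{A\setminus D,S}(2H)\to\Ic_{A,S}(2H+D)\to\Ic_{A\cap D,D}(1)\to0 .$$

The class $2D-H$ is not effective. For $e\le2$ it is non-zero of non-positive degree, and for $e=3$ it meets the nef class $D$ negatively. Finally $h^2(2D-H)=h^0(-2D)=0$ and $\chi(2D-H)=e-3$.
\end{proof}

We now attach a matrix to each class $D$ of type $e$. Put
$$G_D=H^0(\Ic_{A,S}(3H-D)).$$
By Lemma \ref{counts}, applied to $H-D$, this space has dimension $11-3e$. Let $C$ be the curve defined by a non-zero $g\in G_D$. The class $D-H$ has $h^0=h^2=\chi=0$, so $\Oc_C(2)$ has the same cohomology as $\Oc_S(2)$. Thus $C$ is critical, of degree $12-e$.

By adjunction, the vector fields on $C$ vanishing on $A$ form the space $\Theta_g=H^0(\Ic_{A,C}(2H+D))$. Multiplication by $g$ and Lemma \ref{counts} give an exact sequence
$$0\to H^0(\Ic_{A,S}(2H+D))\to\Theta_g\to H^1(2D-H)\to0 .$$
Fix a basis $f_1,\dots,f_{3e-1}$ of the first space, and \v Cech cocycles $\gamma_1,\dots,\gamma_{3-e}$ representing a basis of the last. Each $g\gamma_j$ is the coboundary of a $0$-cochain $\phi_j(g)$ with values in $\Ic_{A,S}(2H+D)$, which we choose linear in $g$. On $C$ the components of $\phi_j(g)$ glue. The restrictions of the $f_i$ and of the $\phi_j(g)$ form a basis of $\Theta_g$.

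Let $M_D(g)$ be the matrix of the Jacobians of the pairs $(g,f_i)$ and $(g,\phi_j(g))$ at the points of $A$. By Remark \ref{jac}, it represents the map $\sigma\mapsto(\partial_a\sigma)_{a\in A}$ on $\Theta_g$. Its shape is as follows.
\begin{center}
\begin{tabular}{c|cccc}
type of $D$ & $\Pj(G_D)$ & size of $M_D(g)$ & columns linear in $g$ & quadratic in $g$\\ \hline
$1$ & $\Pj^7$ & $13\times4$ & $2$ & $2$\\
$2$ & $\Pj^4$ & $13\times6$ & $5$ & $1$\\
$3$ & $\Pj^1$ & $13\times8$ & $8$ & $0$
\end{tabular}
\end{center}

Fix a line $\ell\subset S$. Let $\mathcal D$ consist of $\ell$, the five classes $\ell+\ell'$ with $\ell'$ a line such that $\ell\cdot\ell'=1$, and the sixteen classes of type $3$.

\begin{thm}\label{test13}
Let $A$ be a set of $13$ points with $h_A(2)=13$ which satisfies (a), (b), (c). Put $\mu=(1/\lambda_a)_{a\in A}$, and consider the systems
\begin{align}
M(A\setminus\{a\})\,w&=\mu|_{A\setminus\{a\}} &&(a\in A),\label{sys12}\\
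M_D(g)\,w&=\mu &&(D\in\mathcal D),\label{sys13}
\end{align}
in the unknowns $w$ and $(g,w)$ respectively. The other expressions of $T$ of length at most $13$ are exactly those given, through \eqref{new}, by the solutions whose vector field is simple.

In particular, $T$ is identifiable of rank $13$ if none of the systems has a solution. For each such $A$, this happens for all $\mu$ outside a closed subset of codimension at least $2$ in $\C^{13}$.
\end{thm}
\begin{proof}
A solution with a simple field gives a second expression, by Proposition \ref{fields}.

Conversely, take a second expression. By (b) and Remark \ref{notcrowded}, $A$ is not crowded. So the expression comes from a critical curve, by Theorem \ref{recip}. If the curve misses a point $a\in A$, it lies in $C_a$, hence it equals $C_a$. By Section \ref{sec:12} we get a solution of \eqref{sys12}.

Otherwise the difference $\rho$ of the two expressions has support $Z$ with $A\subset Z\subset S$ and $|Z|=26$. The sequence $0\to\Oc_S(H)\to\Oc_S(H+\ell)\to\Oc_\ell\to0$ gives $h^0(H+\ell)=6$ and $h^1(H+\ell)=0$. No member of $|H+\ell|$ contains $Z$, because $H-\ell$ is effective and no member of $|2H|$ contains $A$.

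As in \eqref{orth}, the restrictions to $Z$ of $H^0(H+\ell)$ and $H^0(3H-\ell)$ are orthogonal. So the second has dimension at most $20$, while $h^0(3H-\ell)=21$. Hence some $\Gamma\in|3H-\ell|$ contains $Z$. The relation holds on $\Gamma$ because $h^1(H+\ell)=0$. Also $H^1(\Oc_\Gamma(2))\subset H^2(\ell-H)=0$. Thus $\Gamma$ carries $\rho$.

By Proposition \ref{fields}, the expression comes from a critical curve $C\subset\Gamma$ which contains $A$. Write $C\sim3H-D$, where $D=\ell+(\Gamma-C)$. Condition (c) gives $1\le D\cdot H\le3$. From $\chi(\Oc_C(2))=13$ we get $\chi(D-H)=0$, that is, $D^2=D\cdot H-2$. Therefore $D\in\mathcal D$, and we get a solution of \eqref{sys13}.

Finally, the column space of $M_D(g)$ depends only on $[g]\in\Pj(G_D)$. For $D$ of type $e$, the union of these spaces has dimension at most
$$(10-3e)+(2e+2)=12-e\le11 .$$
The vectors $\mu$ for which one of the systems \eqref{sys12} is solvable form finitely many linear spaces of dimension at most $9$.
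\end{proof}

We summarize the test. By Remark \ref{general} and the last claim of Theorem \ref{test13}, it certifies uniqueness on a dense open set of expressions of length $13$.
\medskip

{\bf Algorithm}
\begin{itemize}
\item[input:] an expression \eqref{expr} of length $13$ of a quartic in five variables.
\item[1] Check $h_A(2)=13$ and conditions (a), (b), (c). Stop without an answer if one of them fails.
\item[2] Solve the thirteen linear systems \eqref{sys12}.
\item[3] Find the lines of $S$, and compute $M_D(g)$ for $D\in\mathcal D$.
\item[4] Decide by elimination whether the systems \eqref{sys13} have solutions.
\item[output:] if steps 2 and 4 find no solutions, the expression is unique. Otherwise the solutions with a simple field give all the other expressions of length at most $13$.
\end{itemize}
\medskip

\begin{rem}\label{sharp}
The bound $11$ in Theorems \ref{main} and \ref{recip} is sharp. Take $13$ general points. As in the last proof, a critical curve of degree at most $10$ is either some $C_a$ or has class $3H-D$ with $D$ of type $2$ or $3$. These curves account for a family of forms of projective dimension at most $9$. On the other hand, by \cite[Section 3.4]{AC23}, the span of the $13$ fourth powers contains a $10$-dimensional family of non-identifiable forms.
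\end{rem}

\section{Forms of degree $6$ in four variables}\label{sec:sextics}

Now let $n=3$ and $k=3$. It is observed in \cite{Ch} that, for $r=19$, a second decomposition lies on the cubic surface through $A$. The following result characterizes it.

\begin{thm}
Let \eqref{expr} be an expression of a sextic in four variables. Assume that $h_A(3)=r$ and that $A$ lies on a smooth cubic surface $S$, so that $r\le19$. Then the other expressions of length at most $r$ are exactly those of the form \eqref{new}, where $C\subset S$ is a critical curve of degree at most $12$ and $\sigma$ is a simple vector field which vanishes on $A\cap C$ and satisfies \eqref{linear}.
\end{thm}
\begin{proof}
By Proposition \ref{fields}, it is enough to show that the difference $\rho$ of two such expressions is carried by a curve of degree $12$ in $S$. By \eqref{size} and \eqref{orth}, its support satisfies
$$|Z|\le2|A'|=2h_{A'}(3)\le2h_Z(3)\le|Z| .$$
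So $|Z|\le38$, and $Z$ lies on the same cubics as $A'$. In particular $Z\subset S$.

Let $H$ be the hyperplane class and $D$ the class of a twisted cubic on $S$. Then $D^2=1$, $D\cdot H=3$, and $2H-D$ is again the class of a twisted cubic. The classes $3H\pm D$ are therefore nef and have no higher cohomology. Riemann--Roch gives $h^0(3H+D)=30$ and $h^0(3H-D)=9$.

The restrictions of these two spaces to $Z$ are orthogonal, and $30+9>38$. So one of the two linear systems has a member through $Z$. Adding a member of $|2D|$ if necessary, we find $\Gamma\in|3H+D|$ containing $Z$. It has degree $12$. The relation holds on $\Gamma$ because $h^1(3H-D)=0$. Finally $H^1(\Oc_\Gamma(3))\subset H^2(-D)$, and this group is dual to $H^0(D-H)=0$.
\end{proof}

\end{document}
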